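\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\bTr{\overline{\operatorname{Tr}}}
\newcommand\Det{\operatorname{Det}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Op{\operatorname{Op}}
\newcommand\hol{\operatorname{hol}}
\newcommand\ch{\operatorname{ch}}
\newcommand\cA{\mathcal A}
\newcommand\cG{\mathcal G}
\newcommand\cE{\mathcal E}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbD{\mathbb D}
\newcommand\ba{\mathbf a}
\newcommand\bg{\mathbf g}
\newcommand\bA{\mathbf A}
\newcommand\bG{\mathbf G}
\newcommand\tT{\widetilde T}
\newcommand\tS{\widetilde S}
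\newcommand\pa{\partial}

\begin{document}
\title[Variation, gluing and holonomy]
{Variation, gluing and holonomy for the eta invariant of suspended cusp operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melrose and Rochon trivialized the determinant bundle at the boundary of a
once-suspended elliptic family of cusp pseudodifferential operators by means of
an exponentiated eta invariant. We construct an additive eta invariant, and such
a trivialization, for any odd number of suspension parameters. We then prove for
it the geometric statements obtained by Dai and Freed for Dirac operators:
unitarity, a local variation formula, an exact gluing law and a holonomy formula.
The variation formula is the lowest term of an identity for eta forms of all
degrees.
\end{abstract}
\maketitle

\section*{Introduction}

Let $M\longrightarrow B$ be a fibration by compact manifolds with boundary and
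let $P$ be an elliptic family of cusp pseudodifferential operators on the fibres,
depending symbolically on $2n-1$ parameters. The indicial family $I(P)$ has $2n$
parameters, and its determinant bundle is trivial by cobordism invariance
\cite[Theorem 5.1]{MR3}. For $n=1$ the main theorem of Melrose and Rochon
\cite[Theorem 9.1]{MR3} provides an explicit trivialization
\begin{equation}\label{i.1}
\tau_P=\exp(i\pi\eta):\Det(I(P))\longrightarrow\bbC .
\end{equation}
Their model is the work of Dai and Freed \cite{DF} on Dirac operators, which goes
considerably further. There the trivialization has length one, its covariant
derivative is local, it obeys a gluing law, and these facts determine the
holonomy of the determinant bundle. Here we prove all of these statements for
suspended pseudodifferential families of any order and for every $n.$

We first define, for all $n,$ an eta invariant which is additive under star
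products and gives \eqref{i.1}. We equip the determinant bundle with a connection
and show in Theorem~\ref{main} that
\begin{equation}\label{i.2}
\nabla\tau_P=\gamma(P)\,\tau_P,
\end{equation}
where the $1$-form $\gamma(P)$ is given explicitly by finitely many terms of the
full symbol. If $P$ has the symmetry of a suspended self-adjoint operator then
$|\tau_P|=1.$ Theorem~\ref{forms} extends \eqref{i.2} from the first Chern class
to the whole Chern character of the boundary index.

Next suppose that $P$ acts on a manifold $X$ and is translation-invariant near a
hypersurface, with model $L.$ Cutting there and attaching cylindrical ends gives
an operator $P^{\mathrm{cut}},$ and by Theorem~\ref{gluing}
\begin{equation}\label{i.3}
\tau_{P^{\mathrm{cut}}}=(-1)^{\ind L}\,\tau_P\otimes\tau_C .
\end{equation}
Here $\tau_C,$ the invariant of the cylinder, is the duality pairing between the
two new ends. The hypersurface need not separate, $L$ need not be invertible or
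of index zero, and no limit is taken. Finally, quantizing an elliptic family $L$
along a loop in the base gives an operator $P_h$ on the mapping torus of length
$1/h.$ Theorem~\ref{holonomy} states that, for every $h>0,$
\begin{equation}\label{i.4}
\tau_{P_h}=(-1)^{\ind L}\,\hol(L)\,
\exp\left(c_{-1}h^{-1}+c_1h+\dots+c_Jh^J\right)
\end{equation}
with local coefficients $c_j$ and no constant term in the exponent.

The regularized traces used here are those of Melrose \cite{Me} and of
\cite{MR3}, and the proof of additivity is that of \cite{MR3} with more general
coefficients. On closed manifolds, eta invariants with several parameters were
introduced by Lesch and Pflaum \cite{LP}; these are not additive. Star products
were brought into the subject in \cite{MR2}, where the determinant on which we
rely is constructed and an adiabatic eta invariant is considered on closed
manifolds. Our eta forms are modelled on those of \cite{MR4}, which concern one
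parameter and closed fibres; see also \cite{AM}. Gluing laws for operators of
Dirac type are proved in \cite{Bu,DF,BL}. We borrow from Bunke \cite{Bu} the
unitary map, made of cut-off functions, which compares the cut and uncut
manifolds, and the deformation we then use is akin to Vishik's rotation of
transmission conditions, as employed in \cite{BL}. Additivity replaces the heat
kernel analysis of those papers. The holonomy theorem, conjectured by Witten, is
due to Bismut and Freed \cite{BF} and Cheeger. It was extended to first order
differential operators by Moroianu \cite{Mo}, and to invertible families of such
operators on manifolds with boundary by Nelson \cite{Ne}. The idea of deducing it
from gluing and variation is that of \cite{DF,Fr}.

Section~\ref{s.tr} collects the facts about operators and traces which are
needed. The determinant bundle is given a connection and a metric in
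Section~\ref{s.det}. The eta invariant is defined in Section~\ref{s.eta} and
yields the trivialization in Section~\ref{s.triv}. Section~\ref{s.forms} treats
forms of higher degree, Section~\ref{s.glue} the gluing law and
Section~\ref{s.hol} holonomy. In Section~\ref{s.dirac} we compare with the Dirac
case and indicate what is not covered.

\numberwithin{equation}{section}

\section{Suspended cusp operators and their traces}\label{s.tr}

Fix $n\ge1.$ Let $Z$ be a compact manifold of dimension at least two, with
boundary $Y$ and boundary defining function $x.$ Neither $Z$ nor $Y$ need be
connected, and $Y$ may be empty. We use the suspended cusp operators
$\Psi^m_{\mathrm{cs}(2n-1)}(Z;E,F),$ $m\in\bbZ,$ of \cite{MR3}, and write the
parameters as $t\in\bbR$ and $w=(w',w'')\in\bbR^{n-1}\times\bbR^{n-1}.$ The
indicial family
\[
I(A)=\big(e^{i\xi/x}Ae^{-i\xi/x}\big)\big|_Y\in\Psi^m_{\mathrm s(2n)}(Y;E,F)
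\]
has the further parameter $\xi.$ Thus $I(D_u)=\xi$ for $u=-1/x.$ Operators of
order $-\infty,$ which are Schwartz in the parameters, are called
\emph{residual}, and $\equiv$ denotes equality modulo these. As in \cite{MR3},
residual operators may couple different components of $Z,$ or of $Y.$ A
\emph{perturbation} of $P$ is an operator $A\equiv P.$ We quote the following
from \cite{MM,MR1,MR2,MR3}.

\begin{itemize}
\item[(P1)] An elliptic operator has a parametrix modulo residual operators. If
it is invertible on Sobolev spaces for all values of the parameters then its
inverse is in the calculus. This condition is open.
\item[(P2)] Every elliptic element of $\Psi^m_{\mathrm{cs}(2n-1)}(Z;E,F)$ has an
invertible perturbation. For components with boundary see the proof of
\cite[Theorem 5.1]{MR3}. For closed components the obstruction lies in
$K^0_c(\bbR^{2n-1})=0.$
\item[(P3)] An elliptic $2n$-suspended family on closed fibres of positive
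dimension, over a compact base $B,$ has an index in
$K^0_c(B\times\bbR^{2n})\cong K^0(B).$ It vanishes exactly when the family has a
smooth invertible perturbation. The group of invertible perturbations of $\Id$ in
$\Psi^0_{\mathrm s(2n)}(Y;E)$ is connected.
\item[(P4)] For a cusp operator of order less than $-\dim Z,$ let $\bTr$ be the
finite part, as $r\to\infty,$ of the integral over $x>1/r$ of the trace of its
kernel on the diagonal. If the orders of $A_1,$ $A_2$ have sum less than
$-\dim Z$ then
\[
\bTr[A_1,A_2]=\frac1{2\pi i}\int_\bbR\Tr\big(I(A_1)\pa_\xi I(A_2)\big)\,d\xi .
\]
\end{itemize}

Differentiation in a parameter lowers the order. So for
$A\in\Psi^m_{\mathrm{cs}(2n-1)}(Z;E)$ and $p$ large,
\begin{equation}\label{fp}
f(t)=\int\bTr\big(\pa_t^pA(t,w)\big)\,dw
\end{equation}
is defined. It is a classical symbol in $t,$ since it arises by integrating a
classical symbol of very negative order over its other variables. Choose $H$ with
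$H^{(p)}=f$ and let $T_0(A)$ be the constant term in the expansion of
$\int_{-r}^rH\,dt$ as $r\to\infty.$ Changing $p$ or $H$ alters this integral by a
polynomial without constant term, so $T_0$ is well defined. For
$a\in\Psi^m_{\mathrm s(2n)}(Y;E)$ define $S_0(a)$ in the same way from
$f(t)=\frac1{2\pi}\int\Tr(\pa_t^pa)\,dw\,d\xi.$ It is essential that only $t$ is
used for the regularization.

Let $\cA^m(Z;E,F)$ and $\cA^m_\pa(Y;E,F)$ be the spaces of polynomials in a formal
variable $\epsilon,$ modulo $\epsilon^n,$ with coefficients in
$\Psi^m_{\mathrm{cs}(2n-1)}(Z;E,F)$ and $\Psi^m_{\mathrm s(2n)}(Y;E,F)$
respectively. Orders and bundles will usually be omitted. \emph{From now on
juxtaposition denotes the Moyal product in $w$}, obtained by applying
\begin{equation}\label{moyal}
\exp\Big(\frac{i\epsilon}2\sum_{j=1}^{n-1}
\big(\pa_{w_j'}\otimes\pa_{w_j''}-\pa_{w_j''}\otimes\pa_{w_j'}\big)\Big)
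\end{equation}
to $A_1\otimes A_2$ and then composing. For $n=1$ this is ordinary composition.
The map $I$ is a homomorphism and $\pa_t,$ $\pa_\xi$ are derivations. An element
is called elliptic if its coefficient of $\epsilon^0$ is elliptic. Since
$\epsilon$ is nilpotent, a parametrix or inverse of that coefficient extends to
one of the element. Writing $[\epsilon^j]$ for the coefficient of $\epsilon^j,$
set
\[
T=(2\pi)^{1-n}T_0\circ[\epsilon^{n-1}],\quad
S=(2\pi)^{1-n}S_0\circ[\epsilon^{n-1}],\quad
\tT=T\circ\pa_t,\quad \tS=S\circ\pa_t .
\]
We write $a=I(A).$ An interior operator appearing inside $S$ or $\tS$ stands for
its indicial family.

\begin{lemma}\label{traces}
The functional $S$ is a trace, $S\circ\pa_\xi=0,$ and
\begin{equation}\label{defect}
T[A_1,A_2]=-iS(a_1\,\pa_\xi a_2)=iS(\pa_\xi a_1\,a_2).
\end{equation}
The same holds for $\tT$ and $\tS,$ and these vanish on elements of sufficiently
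negative order.
\end{lemma}

\begin{proof}
The function $f$ vanishes for a derivative in $w,$ and in the case of $S_0$ for a
derivative in $\xi.$ Every term of positive degree in \eqref{moyal} is a sum of
$w$-derivatives, because
\[
\pa_{w'_j}A_1\,\pa_{w''_j}A_2-\pa_{w''_j}A_1\,\pa_{w'_j}A_2
=\pa_{w'_j}(A_1\pa_{w''_j}A_2)-\pa_{w''_j}(A_1\pa_{w'_j}A_2).
\]
So under $T$ or $S$ a Moyal product of two factors may be replaced by the
pointwise product. Now $\pa_t^p$ of a pointwise commutator is a sum of commutators
of very negative total order. On $Y$ these have trace zero and on $Z$ they are
given by (P4). This proves the first statement. It passes to $\tT$ and $\tS$
because $\pa_t$ is a derivation. If $A$ has very negative order we may take $p=0$
in \eqref{fp}, and then $T_0(\pa_tA)=\int f'\,dt=0;$ likewise for $S_0.$
\end{proof}

Thus $\tT$ and $\tS$ depend on finitely many terms of the full symbol, and a
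partition of unity splits them into contributions from coordinate patches.
Quantities expressed through them will be called \emph{local}. Inside $\tT$ and
$\tS$ the inverse of an elliptic element means any parametrix.

For a fibration $M\longrightarrow B$ with fibre $Z,$ fix a boundary defining
function $x$ on $M,$ a horizontal distribution annihilated by $dx$ near $\pa M,$
and connections on $E$ and $F.$ These give connections $\nabla$ on the bundles of
fibrewise sections, and so on operators. In a local trivialization preserving $x$
near the boundary, $\nabla=d+\omega.$ Here $\omega$ takes values in cusp
differential operators, and neither $\omega$ nor $I(\omega)$ depends on any of the
parameters $t,w,\xi.$ The same is true of the curvatures $R^E$ and $R^F.$ Hence
$\nabla$ is a derivation commuting with $I,$ $\pa_t$ and $\pa_\xi,$ and
Lemma~\ref{traces} gives
\begin{equation}\label{dT}
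dT(A)=T(\nabla A),\qquad dS(a)=S(\nabla a).
\end{equation}

\section{Geometry of the determinant bundle}\label{s.det}

Let $*$ be the Moyal product on $\Psi_{\mathrm s(2n)}(Y)[\epsilon]/(\epsilon^{n+1})$
in all $n$ pairs $(w_j',w_j''),$ $(t,\xi).$ By \cite[Theorem 1]{MR2} and
\cite[Proposition 4.2]{MR3}, on the group of invertible perturbations of $\Id$
the form
\begin{equation}\label{MRform}
(2\pi)^{-n}[\epsilon^n]\int_{\bbR^{2n}}\Tr(g^{-1}*dg)
\end{equation}
equals $d\log\det_*$ for a character $\det_*$ with values in $\bbC^*.$ For $n=0$
this is the Fredholm determinant. If $L$ is elliptic of numerical index zero, the
determinant line of \cite{MR2,MR3} is spanned by non-zero elements $[a],$ one for
each invertible perturbation $a$ of $L,$ subject to $[a*g]=\det_*(g)[a].$

We need another description of this line, in which the pair $(t,\xi)$ is
quantized only to first order. Let $\cA_\star=\cA_\pa\oplus\delta\cA_\pa,$ with
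$\delta^2=0$ and elements $\ba=a+\delta a',$ and put
\begin{gather*}
\ba\star\mathbf b=ab+\delta\big(ab'+a'b+\tfrac i2\{a,b\}\big),\qquad
\{a,b\}=\pa_ta\,\pa_\xi b-\pa_\xi a\,\pa_tb,\\
S_\star(\ba)=S(a').
\end{gather*}
Since $\{a,b\}=\pa_t(a\pa_\xi b)-\pa_\xi(a\pa_tb),$ we have
$S_\star(\ba\star\mathbf b-\mathbf b\star\ba)=i\tS(a\pa_\xi b).$ This vanishes if
one factor is residual. Let $\cG$ be the group of invertible perturbations of
$\Id$ in $\cA_\star;$ it is connected by (P3). For an invertible family $\ba$ set
\begin{gather*}
\alpha(\ba)=\tfrac12S_\star\big(\ba^{-1}\star\nabla\ba+\nabla\ba\star\ba^{-1}\big),\\
\theta=a^{-1}\nabla a,\qquad\theta_t=a^{-1}\pa_ta,\qquad\theta_\xi=a^{-1}\pa_\xi a.
\end{gather*}

\begin{lemma}\label{alpha}
If $\bg$ takes values in $\cG$ then $\alpha(\ba\star\bg)=\alpha(\ba)+\alpha(\bg).$
Moreover
\begin{equation}\label{alphaf}
\alpha(\ba)=S\big(\nabla(a^{-1}a')\big)+\tfrac i2S\big([\theta_t,\theta_\xi]\theta\big).
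\end{equation}
\end{lemma}

\begin{proof}
The functional $S_\star$ is unchanged when any element is conjugated by $\bg,$ and
when a residual element is conjugated by $\ba.$ With the Leibniz rule this gives
the first claim. Since $\{a^{-1},a\}=-[\theta_t,\theta_\xi],$
\[
\ba^{-1}=a^{-1}+\delta\big(-a^{-1}a'a^{-1}+\tfrac i2[\theta_t,\theta_\xi]a^{-1}\big).
\]
Insert this in the definition of $\alpha.$ The terms $S\{a^{-1},\nabla a\}$ and
$S\{\nabla a,a^{-1}\}$ cancel because $S$ is a trace, and what remains is
\eqref{alphaf}.
\end{proof}

\begin{proposition}\label{compare}
There is a character $\det:\cG\longrightarrow\bbC^*$ with $d\log\det=\alpha.$ For
$L\in\cA_\pa$ elliptic of numerical index zero, let $\Det(L)$ be the line spanned
by non-zero elements $[\ba],$ for $\ba\in\cA_\star$ an invertible perturbation of
$L,$ subject to $[\ba\star\bg]=\det(\bg)[\ba].$ If $L\in\Psi^m_{\mathrm s(2n)}$
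then $\Det(L)$ is canonically isomorphic to the determinant line of
\cite{MR2,MR3}.
\end{proposition}

\begin{proof}
For $n=1$ the two definitions coincide. In general consider polynomials in
$\delta$ and $\epsilon$ with coefficients in $\Psi_{\mathrm s(2n)}(Y),$ modulo
terms of total degree greater than $n.$ Give them the Moyal product $\diamond$
with parameter $\delta$ in $(t,\xi)$ and parameter $\epsilon$ in $w.$ Setting
$\delta=\epsilon$ gives a homomorphism $p_*$ onto the $*$-algebra. Setting
$\delta^2=\epsilon^n=0$ gives a homomorphism $p_\star$ onto $\cA_\star.$

Let $S_j=(2\pi)^{1-n}S_0\circ[\delta^j\epsilon^{n-j}]$ for $0\le j\le n.$
Integration by parts shows that $S_j$ vanishes on commutators with a residual
factor. The product $\diamond$ is invariant under the scaling
$(\delta,\xi)\mapsto(s\delta,s\xi),$ so $\cE=\delta\pa_\delta+\xi\pa_\xi$ is a
derivation. (Such derivations are used to normalize traces in deformation
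quantization \cite{Ka}.) For residual $f$ we have $S_j(\cE f)=(j-1)S_j(f).$ For
invertible $a$ put
\[
\ell(a)=\sum_{j\ne1}\frac1{j-1}S_j(a^{-1}\diamond\cE a).
\]
If $g$ is an invertible perturbation of $\Id$ then
$\ell(a\diamond g)=\ell(a)+\ell(g).$ Also $d(g^{-1}\diamond\cE g)$ differs from
$\cE(g^{-1}\diamond dg)$ by a commutator, so
$d\ell(g)=\sum_{j\ne1}S_j(g^{-1}\diamond dg).$ The sum over all $j$ is the
pull-back of \eqref{MRform} by $p_*,$ and the term $j=1$ is $\alpha(p_\star g).$
Hence
\[
\alpha(p_\star g)=d\log\big(e^{-\ell(g)}\det\nolimits_*(p_*g)\big).
\]
Loops in $\cG$ lift to loops through the obvious linear section of $p_\star.$ So
$\alpha$ has periods in $2\pi i\bbZ$ and defines $\det,$ with $\det(\Id)=1.$ It is
a character by Lemma~\ref{alpha}, and
$\det_*(p_*g)=e^{\ell(g)}\det(p_\star g).$ It follows that
$[p_*a]\longmapsto e^{\ell(a)}[p_\star a]$ does not depend on the invertible
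perturbation $a$ of $L.$ This is the isomorphism.
\end{proof}

For a family $L$ these lines form a bundle, and by Lemma~\ref{alpha}
\begin{equation}\label{conn}
\nabla[\ba]=\alpha(\ba)\,[\ba]
\end{equation}
defines a connection on it. If $Y$ is empty then $\Det(L)=\bbC.$ For families of
numerical index zero on $Y_1$ and $Y_2,$ the map
$[\ba_1]\otimes[\ba_2]\mapsto[\ba_1\oplus\ba_2]$ identifies
$\Det(L_1)\otimes\Det(L_2)$ with the bundle $\Det(L_1\oplus L_2)$ for
$Y_1\sqcup Y_2,$ preserving connections.

Now let $E=F$ be Hermitian and fix a cusp density on $Z,$ hence a density on $Y.$
Treating $\epsilon$ as real, put
\[
A^\dagger(t,w)=A(-t,w)^*,\quad a^\dagger(t,w,\xi)=a(-t,w,\xi)^*,\quad
(a+\delta a')^\dagger=a^\dagger-\delta\,a'^\dagger .
\]
These maps reverse products, commute with $I$ and $\pa_\xi,$ and anticommute with
$\pa_t.$ Since the regularization is symmetric in $t,$
\begin{equation}\label{dagger}
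T(A^\dagger)=\overline{T(A)},\qquad S(a^\dagger)=\overline{S(a)},\qquad
S_\star(\ba^\dagger)=-\overline{S_\star(\ba)} .
\end{equation}
Call $P$ \emph{symmetric} if $P^\dagger\equiv P;$ the model is $it+\eth$ with
$\eth$ self-adjoint. By \eqref{dagger}, $\det(\bg^\dagger)=1/\overline{\det\bg}.$
Also $\det$ is invariant under conjugation by invertible elements of $\cA_\star,$
since its logarithmic differential is. So for symmetric $L$
\begin{equation}\label{metric}
\|[\ba]\|^2=\big|[\ba]/[\ba^\dagger]\big|
\end{equation}
is multiplied by $|\det\bg|^2$ when $\ba$ is replaced by $\ba\star\bg,$ and
defines a Hermitian metric on $\Det(L).$ If $\nabla$ preserves the $L^2$ product
on sections then $\alpha(\ba^\dagger)=-\overline{\alpha(\ba)}.$ In that case
$d\log\|[\ba]\|^2=2\operatorname{Re}\alpha(\ba),$ so \eqref{conn} is unitary.

\section{The $\eta$ invariant with $2n-1$ parameters}\label{s.eta}

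By a \emph{pair} we mean $\bA=(A,\ba)$ with $A\in\cA(Z)$ and
$\ba=I(A)+\delta a'\in\cA_\star(Y).$ Pairs are multiplied componentwise. We
identify $A$ with the pair having $a'=0.$ A pair is a perturbation of $P$ if
$A\equiv P$ and $a'\equiv0.$

\begin{definition}
For an invertible elliptic pair set $\eta(\bA)=\lambda(\bA)/i\pi,$ where
\begin{equation}\label{lambda}
\lambda(\bA)=\tfrac12T\big(A^{-1}\pa_tA+\pa_tA\,A^{-1}\big)+S(a^{-1}a').
\end{equation}
\end{definition}

For $n=1$ this is the invariant of \cite[Proposition 8.4]{MR3}. The element
$A_0+\varepsilon xA_1$ used there corresponds to the pair
$(A_0,I(A_0)+\delta I(A_1)).$

\begin{proposition}\label{additive}
For composable invertible pairs, $\eta(\bA_1\bA_2)=\eta(\bA_1)+\eta(\bA_2).$
\end{proposition}

\begin{proof}
The first term of \eqref{lambda} fails to be additive by
\[
\tfrac12T\Big([A_2^{-1}A_1^{-1}\pa_tA_1,\,A_2]+[A_1,\,\pa_tA_2\,A_2^{-1}A_1^{-1}]\Big)
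=-\tfrac i2S\big((a_1a_2)^{-1}\{a_1,a_2\}\big),
\]
where the two forms of \eqref{defect} have been applied to the two commutators. By
the definition of $\star$ and the trace property, the second term fails to be
additive by the opposite amount.
\end{proof}

For an elliptic family $P$ define the local $1$-form
\begin{equation}\label{gamma}
\gamma(P)=\tfrac12\tT\big(P^{-1}\nabla P+\nabla P\,P^{-1}\big).
\end{equation}

\begin{proposition}\label{variation}
For a family of invertible pairs, $d\lambda(\bA)=\gamma(A)+\alpha(\ba).$
\end{proposition}

\begin{proof}
Use $\theta$ and $\theta_t$ also for $A^{-1}\nabla A$ and $A^{-1}\pa_tA,$ and let
$\vartheta=A\theta A^{-1},$ $\vartheta_t=A\theta_tA^{-1}.$ Then
$\nabla\theta_t=\pa_t\theta+[\theta_t,\theta]$ and
$\nabla\vartheta_t=\pa_t\vartheta-[\vartheta_t,\vartheta].$ By \eqref{dT} and
\eqref{defect},
\[
\tfrac12dT(\theta_t+\vartheta_t)
=\gamma(A)-\tfrac i2S\big(\theta_t\,\pa_\xi\theta-\vartheta_t\,\pa_\xi\vartheta\big).
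\]
At the boundary $\pa_\xi\vartheta=a(\pa_\xi\theta+[\theta_\xi,\theta])a^{-1},$ so
the last term equals
$\frac i2S(\theta_t[\theta_\xi,\theta])=\frac i2S([\theta_t,\theta_\xi]\theta).$
Now add $dS(a^{-1}a')$ and use \eqref{alphaf}.
\end{proof}

\begin{proposition}\label{lift}
If $\bG=(G,\bg)$ is an invertible perturbation of $\Id$ then
$e^{\lambda(\bG)}=\det\bg.$
\end{proposition}

\begin{proof}
By the last two propositions, $e^{\lambda(\bG)}/\det\bg$ is a character which is
constant along smooth paths. Elements of $\cG$ near the identity lift to pairs
near the identity, and they generate the connected group $\cG.$ So we may assume
that $\bg=\Id.$ Then $G-\Id$ has a factor $x.$ It is therefore approximated in
$L^2$ operator norm, uniformly in the parameters, by $\chi(G-\Id)\chi$ with $\chi$
compactly supported in the interior. After a linear homotopy we may assume that
the kernel of $G-\Id$ has compact support in the interior, and regard $G$ as an
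operator on the double of $Z.$ Then $t\mapsto G(t,\cdot)$ is a loop of
$(2n-2)$-suspended perturbations of $\Id,$ and $\lambda(\bG)$ is the integral
around it of \eqref{MRform} with $n-1$ in place of $n.$ So
$\lambda(\bG)\in2\pi i\bbZ.$
\end{proof}

\section{The trivialization and its covariant derivative}\label{s.triv}

\begin{theorem}\label{main}
Let $n\ge1$ and let $P$ be an elliptic family in
$\Psi^m_{\mathrm{cs}(2n-1)}(M/B;E,F),$ or more generally in $\cA^m.$
\begin{enumerate}
\item There is a smooth, fibrewise linear, non-vanishing function
$\tau_P:\Det(I(P))\longrightarrow\bbC$ such that
$\tau_P([\ba])=\exp(i\pi\eta(\bA))$ for every invertible perturbation
$\bA=(A,\ba)$ of $P$ on any fibre.
\item For the connection dual to \eqref{conn}, $\nabla\tau_P=\gamma(P)\tau_P.$
\item If $P$ is symmetric then $\tau_P$ has length one for the metric
\eqref{metric}.
\end{enumerate}
\end{theorem}

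\begin{proof}
By (P1) and (P2), smooth invertible perturbations exist near each point of $B.$ In
particular $I(P)$ has numerical index zero. Any two perturbations have the form
$\bA$ and $\bA\bG$ with $\bG$ as in Proposition~\ref{lift}. Then
$e^{\lambda(\bA\bG)}=\det(\bg)e^{\lambda(\bA)}$ and
$[\ba\star\bg]=\det(\bg)[\ba],$ which proves (1). Next,
\[
(\nabla\tau_P)([\ba])=\big(d\lambda(\bA)-\alpha(\ba)\big)\tau_P([\ba]),
\]
so (2) follows from Proposition~\ref{variation}. If $P$ is symmetric then
$\bA^\dagger$ is also a perturbation of $P,$ and
$\lambda(\bA^\dagger)=-\overline{\lambda(\bA)}$ by \eqref{dagger}. Therefore
$|\tau_P([\ba])|^2=\tau_P([\ba])/\tau_P([\ba^\dagger])=[\ba]/[\ba^\dagger],$
which gives (3).
\end{proof}

By construction $\tau_P$ depends on $P$ only modulo residual operators, and
$\tau_{P_1\oplus P_2}=\tau_{P_1}\otimes\tau_{P_2}$ on a disjoint union. On a closed
manifold $\tau_P$ is a non-zero number.

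\section{Eta forms}\label{s.forms}

We adjoin $dt$ to the forms on $B$ and write $\Sigma=\Sigma^0+dt\wedge\Sigma^t$
for the decomposition of a form. The functionals $T$ and $S$ act on the operator
coefficients only, and commutators are graded. Put $\bbD=\nabla+dt\,\pa_t.$ By
\eqref{dT},
\begin{equation}\label{Dt}
T(\bbD\Sigma)^t=\tT(\Sigma^0)-dT(\Sigma^t),\qquad
S(\bbD\Sigma)^t=\tS(\Sigma^0)-dS(\Sigma^t).
\end{equation}
For an invertible family $A$ let $\Theta=A^{-1}\bbD A.$ The connection
$\bbD+s\Theta$ on sections of $E$ has curvature
\[
R_s=(1-s)R^E+sA^{-1}R^FA-s(1-s)\Theta^2 .
\]
With $\bbD_s=\bbD+s[\Theta,\cdot]$ we have $\bbD_sR_s=0$ and
$\pa_sR_s=\bbD_s\Theta.$ Duhamel's formula then gives
\begin{equation}\label{transg}
\bbD_s\Sigma_s=\pa_se^{R_s},\qquad
\Sigma_s=\int_0^1e^{\sigma R_s}\Theta\,e^{(1-\sigma)R_s}\,d\sigma .
\end{equation}
The exponentials are finite sums. The same definitions apply to an invertible
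family $a$ in $\cA_\pa,$ and in that case we also set
\[
\Xi=\int_0^1\Big(\theta_\xi e^{R_s}+s(1-s)[\Theta,\theta_\xi]\Sigma_s\Big)ds .
\]
For elliptic families $P$ and $L,$ all of these are defined modulo residual terms.
So we obtain forms on $B,$
\begin{align*}
\widehat\lambda(A)&=\int_0^1\big(T(\Sigma_s^t)+isS(\theta_\xi\Sigma_s^t)\big)ds,
&\widehat\alpha(a)&=iS(\Xi^t),\\
\widehat\gamma(P)&=\int_0^1\big(\tT(\Sigma_s^0)+is\tS(\theta_\xi\Sigma_s^0)\big)ds,
&\Omega(L)&=i\tS(\Xi^0),
\end{align*}
of which the last two are local.

Their lowest terms have already appeared. By \eqref{defect},
$T(\vartheta_t)=T(\theta_t)+iS(\theta_\xi\theta_t),$ and similarly for
$\tT(\vartheta).$ Also, modulo commutators, the part of $\Xi$ of degree two is
$\frac12\theta_\xi(R^E+a^{-1}R^Fa-\Theta^2).$ Hence
\begin{gather*}
\widehat\lambda_{[0]}=\lambda,\qquad\widehat\gamma_{[1]}=\gamma,\qquad
\widehat\alpha_{[1]}=\alpha,\\
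\Omega_{[0]}=i\tS(L^{-1}\pa_\xi L),\qquad
\Omega_{[2]}=\tfrac i2\tS\big(\theta_\xi(R^E+L^{-1}R^FL-\theta\wedge\theta)\big).
\end{gather*}

To identify $\Omega$ we need one example. Let $k=n-1$ and let $c_j',$ $c_j'',$
$1\le j\le k,$ be anticommuting Hermitian involutions on $\bbC^{2^k}.$ Put
\[
c=\sum_j(w_j'c_j'+w_j''c_j''),\quad N_j=ic_j'c_j'',\quad\Gamma=\prod_j(-N_j),\quad
\beta=it+\xi\Gamma+c .
\]
Then $\beta$ is an elliptic suspended operator on a point and generates
$K^0_c(\bbR^{2n}).$ We fix the sign of the isomorphism in (P3) by $\ind\beta=-1,$
so $\ind\beta^*=1.$

\begin{lemma}\label{bott}
$\Omega_{[0]}(\beta)=1$ and $\Omega_{[0]}(\beta^*)=-1.$
\end{lemma}

\begin{proof}
In the Moyal product $c^2=|w|^2+\epsilon\sum_jN_j.$ Let
$\mathsf R(\rho)=(\rho+c^2)^{-1},$ and let
$\mathsf r(\rho)=(\rho+|w|^2)^{-1}+O(\epsilon)$ be the Moyal inverse of the scalar
$\rho+|w|^2.$ The $N_j$ are commuting involutions whose joint eigenspaces are
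lines, and $\mathsf R(\rho)=\mathsf r(\rho+\epsilon\sum_jN_j),$ understood as a
Taylor series. So $\tr(\Gamma\mathsf R)$ is a $k$-fold difference of $\mathsf r.$
Modulo $\epsilon^{k+1}$ it equals $(2\epsilon)^kk!\,(\rho+|w|^2)^{-k-1},$ and
therefore
\begin{equation}\label{osc}
(2\pi)^{-k}[\epsilon^k]\int\tr\big(\Gamma\mathsf R(\rho)\big)\,dw=\rho^{-1},
\qquad\rho>0 .
\end{equation}
Now take $\rho=t^2+\xi^2,$ so that $\beta^*\beta=\rho+c^2.$ A parametrix of $\beta$
is $\mathsf R(\rho)\beta^*$ times a radial function which vanishes near the origin
and equals $1$ near infinity. Since $c$ anticommutes with $\Gamma,$
\[
\tr(\mathsf R\beta^*\pa_\xi\beta)=\xi\tr\mathsf R-it\tr(\Gamma\mathsf R).
\]
The first term is odd in $\xi$ and does not contribute. The second is integrable
in $(w,\xi).$ By \eqref{osc} its normalized integral is, for $|t|$ large,
\[
\frac1{2\pi}\int\frac{-it\,d\xi}{t^2+\xi^2}=-\frac i2\operatorname{sgn}t .
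\]
Thus $\tS(\beta^{-1}\pa_\xi\beta)=-i.$ Replacing $t$ by $-t$ gives the result for
$\beta^*.$
\end{proof}

We normalize the Chern character by $\ch V=[\tr e^{R^V}].$

\begin{theorem}\label{forms}
\begin{enumerate}
\item For any elliptic $2n$-suspended family $L$ on closed fibres over a compact
base, $\Omega(L)$ is closed and represents $-\ch(\ind L).$ In particular the
numerical index is
\begin{equation}\label{index}
\ind L=-i\tS(L^{-1}\pa_\xi L).
\end{equation}
\item If $a$ is an invertible perturbation of $L$ then
$d\widehat\alpha(a)=\Omega(L).$ In particular, when $\Det(L)$ is defined its
curvature is $\Omega(L)_{[2]}.$
\item If $A$ is an invertible perturbation of an elliptic family $P$ of suspended
cusp operators then
\[
d\widehat\lambda(A)=\widehat\gamma(P)+\widehat\alpha(I(A)).
\]
Consequently $\Omega(I(P))=-d\widehat\gamma(P)$ for every elliptic $P.$
\end{enumerate}
\end{theorem}

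\begin{proof}
We begin with (2). Adjoin $d\xi$ as well and replace $\bbD$ by
$\bbD+d\xi\,\pa_\xi.$ Then $\Theta$ becomes $\Theta+d\xi\,\theta_\xi$ and $R_s$
becomes $R_s+s(1-s)\,d\xi\wedge[\Theta,\theta_\xi].$ So, modulo commutators,
$\int_0^1\Sigma_s\,ds$ changes by $d\xi\wedge\Xi.$ Apply $S$ to \eqref{transg} for
the enlarged connection and integrate in $s.$ The right side,
$S(e^{R_1}-e^{R_0}),$ contains no $d\xi.$ Since $S$ vanishes on commutators and on
$\xi$-derivatives, it follows that $S(\bbD\Xi)=0.$ By \eqref{Dt} this gives
$d\widehat\alpha=\Omega.$

The same argument can be made modulo residual terms, with $\tS$ in place of $S.$
It gives $\tS(\bbD\Xi)=0$ for any elliptic $L,$ and the part of this without $dt$
says that $d\Omega(L)=0.$ Write $\ind L=[V^+]-[V^-]$ for bundles $V^\pm$ with
connection on $B.$ Adjoin a point to each fibre and let
$(\beta\otimes\Id_{V^+})\oplus(\beta^*\otimes\Id_{V^-})$ act there. This adds only
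a finite-dimensional summand to the space of sections, so (P3) and the proof of
(2) still apply. The enlarged family has index zero, hence an invertible
perturbation, and so its form $\Omega$ is exact. For $\beta\otimes\Id_V$ we have
$\theta=0$ and $\Xi^0=\theta_\xi e^{R^V}.$ By Lemma~\ref{bott} the exact form is
$\Omega(L)+\tr e^{R^{V^+}}-\tr e^{R^{V^-}}.$ This proves (1).

For (3), apply $T$ to \eqref{transg} and use \eqref{defect}:
\[
T(\bbD\Sigma_s)=\pa_sT(e^{R_s})-isS(\pa_\xi\Theta\,\Sigma_s).
\]
At the boundary
$\pa_\xi\Theta=\bbD\theta_\xi+[\Theta,\theta_\xi]
=\bbD_s\theta_\xi+(1-s)[\Theta,\theta_\xi].$ As $S\circ\bbD_s=S\circ\bbD,$ a second
use of \eqref{transg} gives
\[
S(\pa_\xi\Theta\,\Sigma_s)=S\big(\bbD(\theta_\xi\Sigma_s)\big)
-S(\theta_\xi\pa_se^{R_s})+(1-s)S\big([\Theta,\theta_\xi]\Sigma_s\big).
\]
Combine these two identities and integrate by parts in $s$ to get
\[
\int_0^1\Big(T(\bbD\Sigma_s)+isS\big(\bbD(\theta_\xi\Sigma_s)\big)\Big)ds
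=T(e^{R_1}-e^{R_0})+iS(\theta_\xi e^{R_1})-iS(\Xi).
\]
Neither $R_0$ nor $R_1$ contains $dt.$ So by \eqref{Dt} the coefficient of $dt$
reads $\widehat\gamma-d\widehat\lambda=-\widehat\alpha.$ The last assertion follows
by differentiation, since $A$ exists locally on $B.$
\end{proof}

\section{The gluing law}\label{s.glue}

Let $Y$ be closed and let $L\in\cA_\pa(Y)$ be elliptic, of any index. Write
$L^-(\xi)=L(-\xi),$ so $\ind L^-=-\ind L.$ Let $C$ be the cylinder
$\bbR_u\times Y,$ compactified with $x=1/|u|$ near both ends. Substituting $D_u$
for $\xi$ gives an elliptic operator $P_C=L(D_u)\in\cA(C).$ Its indicial family is
$L$ at $u=-\infty$ and $L^-$ at $u=+\infty.$ Set
\[
\tau_C=\tau_{P_C}:\Det(L\oplus L^-)\longrightarrow\bbC .
\]
If $\ind L=0$ this is the duality pairing
\begin{equation}\label{pairing}
\tau_C([a]\otimes[a^-])=1,
\end{equation}
where $a\in\cA_\pa$ is any invertible perturbation of $L.$ Indeed $a(D_u)$ is an
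invertible perturbation of $P_C,$ and $T$ vanishes on translation-invariant
operators because $\int_{|u|<r}du$ has finite part zero.

Now let $X$ be compact, possibly with boundary, and let $P\in\cA(X)$ be elliptic.
Let $U=(-2\varrho,2\varrho)_u\times Y$ be a collar in the interior of $X,$ over
which the bundles are pulled back from $Y.$ We say that $P$ is \emph{of product
type with model $L$} on $U$ if $\chi(P-L(D_u))\chi\equiv0$ for all
$\chi\in C^\infty_c(U).$

Cut both $X$ and $C$ along $u=0$ and reglue crosswise. This gives a manifold
$X^{\mathrm{cut}}$ with boundary $\pa X\sqcup\pa C,$ which inherits a boundary
defining function. It contains two tubes: the first is $\{u\le0\}\subset U$
followed by $\{u\ge0\}\subset C,$ and the second is $\{u\le0\}\subset C$ followed
by $\{u\ge0\}\subset U.$ Let $P^{\mathrm{cut}}$ agree with $L(D_u)$ on both tubes
and with $P$ away from the cut. It is determined modulo residual operators, and
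$I(P^{\mathrm{cut}})\equiv I(P)\oplus L\oplus L^-.$

\begin{theorem}\label{gluing}
If $P$ is of product type with model $L$ on $U$ then, on the line
$\Det(I(P))\otimes\Det(L\oplus L^-),$
\[
\tau_{P^{\mathrm{cut}}}=(-1)^{\ind L}\,\tau_P\otimes\tau_C .
\]
\end{theorem}

For example, suppose that $X$ is closed and $Y$ separates the side $u<0$ from the
side $u>0.$ Then $P^{\mathrm{cut}}=P_1\oplus P_2$ and $\ind L=0,$ so by
\eqref{pairing} the theorem says that $\tau_P=\tau_{P_1}([a^-])\,\tau_{P_2}([a]).$

\begin{proof}
Let $X_0=X\sqcup C.$ It contains two copies of $U,$ and we regard a section over
these as a $\bbC^2$-valued section over $U,$ the first component coming from $X.$
The two tubes give the same description on $X^{\mathrm{cut}}.$ Let $\Pi$ be the
orthogonal projection of $\bbC^2$ onto the span of $(1,-1),$ so that $e^{i\pi\Pi}$
exchanges the components. Choose a smooth real function $\phi(u)$ equal to $0$ for
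$u\le-\varrho$ and to $1$ for $u\ge\varrho.$ Multiplication by $e^{i\pi\phi\Pi}$
over $U$ agrees, where $|u|>\varrho,$ with the tautological identification of
$X_0$ and $X^{\mathrm{cut}}.$ Together they define an isomorphism $W$ from
sections on $X_0$ to sections on $X^{\mathrm{cut}}.$

Let $\cA'$ be the sum of $\cA(X_0)$ and the space of $2\times2$ matrices of
suspended operators on $U,$ polynomial in $\epsilon,$ with kernels compactly
supported in $U\times U.$ Suspended operators are residual away from the diagonal.
It follows that $\cA'$ is an algebra, that the residual elements of $\cA(X_0)$
form an ideal in it, and that $W^{-1}\cA(X^{\mathrm{cut}})W\subset\cA'.$ Extend
$I$ by zero on the new elements, and extend $T$ to them using the ordinary
operator trace. Then \eqref{defect} still holds, since both sides vanish if one
factor has compactly supported kernel. So Proposition~\ref{additive} holds in
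$\cA'.$ Conjugation by $W$ commutes with $\pa_t$ and preserves $I.$ It also
preserves $T,$ because over $U$ it conjugates the kernel on the diagonal by a
matrix. Hence it preserves $\lambda.$

Choose a skew-Hermitian matrix $J$ such that $e^{-J}\Pi e^J$ is the projection onto
the second component, and $\chi\in C_c^\infty(-2\varrho,2\varrho)$ equal to $1$
near $[-\varrho,\varrho].$ Let $V=e^{\chi J}$ over $U$ and $V=\Id$ elsewhere.
Conjugation by $V\in\cA'$ likewise preserves $I$ and $\lambda.$

Let $\bA_0$ and $\bA_1$ be invertible perturbations of $P\oplus P_C$ and
$P^{\mathrm{cut}},$ and put
\[
\mathbf K=(K,\mathbf k)=V^{-1}\bA_0^{-1}\,W^{-1}\bA_1W\,V .
\]
Then
\begin{equation}\label{K}
\lambda(\mathbf K)=\lambda(\bA_1)-\lambda(\bA_0),\qquad
\mathbf k=\ba_0^{-1}\star\ba_1\in\cG .
\end{equation}
Let $P_s=e^{-i\pi s\phi}P_Ce^{i\pi s\phi}\in\cA(C)$ and let $Q$ be a parametrix of
$P_C.$ The full symbol of $P_s-P_C$ is supported in $|u|\le\varrho.$ Over $U$ both
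$A_0$ and $A_1$ agree with $P_C\otimes\Id_{\bbC^2}$ modulo residual terms, so
\[
W^{-1}A_1W-A_0\equiv(P_1-P_C)\otimes\Pi,\qquad
A_0^{-1}W^{-1}A_1W\equiv\Id+Q(P_1-P_C)\otimes\Pi .
\]
Conjugating by $V$ gives $K\equiv K_1,$ where
\[
K_s=\Id_X\oplus\,QP_s\in\cA(X_0).
\]
In particular $K$ and its inverse lie in $\cA(X_0),$ and $\mathbf K$ is an
invertible perturbation of $K_1.$ Thus
$e^{\lambda(\mathbf K)}=\det(\mathbf k)\,\tau_{K_1}([\Id]).$ Since
$[\ba_1]=\det(\mathbf k)[\ba_0],$ equation \eqref{K} becomes
\begin{equation}\label{reduce}
\tau_{P^{\mathrm{cut}}}=\tau_{K_1}([\Id])\ \tau_P\otimes\tau_C .
\end{equation}

It remains to compute the constant. We have $I(K_s)\equiv\Id,$ the section $[\Id]$
is parallel, and $K_0\equiv\Id.$ The two terms in \eqref{gamma} agree for $K_s,$
by \eqref{defect}. So Theorem~\ref{main}(2) gives
\[
\frac d{ds}\log\tau_{K_s}([\Id])=\tT(P_s^{-1}\pa_sP_s)=i\pi\tT\big(Q[P_C,\phi]\big),
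\]
conjugation by $e^{i\pi s\phi}$ having no effect on the diagonal. Now $QP_C\phi$
and $\phi P_CQ$ are $\equiv\phi,$ which is independent of $t,$ so $\tT$ vanishes on
them. The function $\phi$ is $0$ at one end of $C$ and $1$ at the end carrying
$L^-.$ By \eqref{defect} and \eqref{index},
\[
\tT\big(Q[P_C,\phi]\big)=-\tT[Q,\phi P_C]=i\tS\big((L^-)^{-1}\pa_\xi L^-\big)=\ind L .
\]
Hence the constant in \eqref{reduce} is $e^{i\pi\ind L}.$
\end{proof}

\section{Holonomy}\label{s.hol}

Let $L$ be an elliptic $2n$-suspended family on a fibration with closed fibres,
which need not bound. Let $\kappa:[0,1]\longrightarrow B$ be a smooth loop based at
$o$ and constant near the endpoints. Define $\hol(L)$ to be the holonomy around
$\kappa$ of $\Det(L\oplus L_o^-),$ where $L_o^-$ is the constant family with the
trivial connection. If the numerical index of $L$ vanishes this is the holonomy of
$\Det(L).$ The constant summand serves only to make sense of it for any index.

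Parallel transport along $\kappa$ identifies the fibres, and the bundles on them,
with those over $o.$ So we obtain a family $L(v),$ $0\le v\le1,$ on a fixed
manifold $Y,$ with $\nabla=d.$ Extend it to be constant for $v\le0$ and for
$v\ge1.$ The monodromy $\Phi$ identifies $L(1)$ with $L(0)=L_o.$ For any smooth
family $f(v)$ in $\cA_\pa(Y)$ which is constant on these two half-lines, and
$h>0,$ let $\Op_h(f)$ be the suspended operator on $\bbR\times Y$ with kernel
\[
\frac1{2\pi}\int e^{i(u-u')\xi}f\Big(h\frac{u+u'}2;t,w,\xi\Big)d\xi .
\]
Modulo residual terms, $\Op_h(L)$ defines an elliptic operator $P_h$ on the mapping
torus, which is $[0,1/h]\times Y$ with its ends identified by $\Phi.$

\begin{theorem}\label{holonomy}
There are finitely many local constants $c_{-1},c_1,\dots,c_J$ such that, for all
$h>0,$
\[
\tau_{P_h}=(-1)^{\ind L}\,\hol(L)\,
\exp\Big(c_{-1}h^{-1}+\sum_{j=1}^Jc_jh^j\Big).
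\]
In particular $\hol(L)=(-1)^{\ind L}\lim_{h\to0}e^{-c_{-1}/h}\tau_{P_h}.$
\end{theorem}

\begin{proof}
Let $C_l$ be $\bbR\times Y$ with $x=-1/u$ near $-\infty$ and $x=1/(u-l)$ near
$+\infty.$ Write $\tau_{C_l}$ for the invariant of $L_o(D_u)$ on $C_l,$ a linear
function on $\Lambda=\Det(L_o\oplus L_o^-).$ With $\phi$ as in
Section~\ref{s.glue}, the vector field $\pa_l+\phi(u)\pa_u$ annihilates $x$ near
the boundary. So it defines a connection on this family of manifolds, which
induces the trivial connection on $\Lambda.$ The covariant derivative of $L_o(D_u)$
is $[\phi\pa_u,L_o(D_u)]\,dl.$ Its full symbol is compactly supported in $u$ and
independent of $l.$ Hence $\gamma=\nu\,dl$ for a local constant $\nu,$ and
Theorem~\ref{main}(2) gives
\begin{equation}\label{stretch}
\tau_{C_l}=e^{\nu l}\tau_C .
\end{equation}

Choose a smooth $\psi:\bbR\longrightarrow[0,1],$ equal to $0$ for $v\le0$ and to
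$1$ for $v\ge1,$ with $L\circ\psi=L.$ This is possible because $L(v)$ is constant
near $0$ and near $1.$ Put
\[
L_s(v)=L\big(s+(1-s)\psi(v)\big),\qquad0\le s\le1,
\]
and let $\tau_s$ be the invariant of $\Op_h(L_s)$ on $C_{1/h}.$ The indicial family
is $L(s)\oplus L(1)^-,$ so $\tau_s$ is a section of the dual of
$\kappa^*\Det(L\oplus L_o^-).$ At $s=0$ the operator is $P_h^{\mathrm{cut}},$ and at
$s=1$ it is identified with $L_o(D_u)$ by $\Phi.$ So by Theorem~\ref{gluing} and
\eqref{stretch}, as functions on $\Lambda,$
\[
\tau_0=(-1)^{\ind L}\tau_{P_h}\tau_C,\qquad\tau_1=e^{\nu/h}\tau_C .
\]
Write $\gamma(\Op_h(L_s))=\gamma_h(s)\,ds.$ Evaluating Theorem~\ref{main}(2) on a
parallel section gives
\begin{equation}\label{holeq}
\hol(L)\,e^{\nu/h}=(-1)^{\ind L}\,\tau_{P_h}\exp\int_0^1\gamma_h(s)\,ds .
\end{equation}

We must show that $\gamma_h$ is a Laurent polynomial in $h$ with no constant term.
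By the Weyl calculus in $u,$ $\Op_h(f)\Op_h(g)\equiv\Op_h(f\circ_hg),$ where
\[
f\circ_hg\sim fg+\tfrac{ih}2\big(\pa_vf\,\pa_\xi g-\pa_\xi f\,\pa_vg\big)+\cdots .
\]
The coefficient of $h^j$ contains $j$ derivatives in $\xi,$ so its order is lower
by $j.$ The expansion is thus asymptotic in the order, for each fixed $h.$ In
particular $\Op_h(L_s)$ has a parametrix $\Op_h(q),$ where $q\sim\sum h^jq_j$ is the
formal inverse of $L_s$ for $\circ_h$ and the orders of the $q_j$ tend to
$-\infty.$ The two ends of $C_{1/h}$ contribute nothing to the finite part, so
\[
\tT(\Op_hf)=h^{-1}\int_0^1\tS(f(v))\,dv .
\]
Therefore
\[
\gamma_h(s)=\frac1{2h}\int_0^1\tS\big(q\circ_h\pa_sL_s+\pa_sL_s\circ_hq\big)\,dv .
\]
Since $\tS$ vanishes in low order, this is $h^{-1}$ times a polynomial in $h$ with
local coefficients.

The proof of \eqref{alphaf} used only the trace property. It applies here with
$v,$ $h$ and $\tS$ in place of $t,$ $\delta$ and $S,$ and with $a'=0.$ So the
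constant term of $\gamma_h$ is
\[
\frac i2\int_0^1\tS\big([L_s^{-1}\pa_vL_s,\,L_s^{-1}\pa_\xi L_s]\,L_s^{-1}\pa_sL_s\big)\,dv .
\]
Both $\pa_vL_s$ and $\pa_sL_s$ are scalar multiples of $L'(s+(1-s)\psi(v)).$ The
integrand therefore has the form $\tS([y,z]y)$ up to a scalar, and vanishes because
$\tS$ is a trace. The theorem now follows from \eqref{holeq}.
\end{proof}

\section{Dirac operators}\label{s.dirac}

The invariants for different $n$ are related by periodicity.

\begin{proposition}
Let $\eth$ be an invertible, self-adjoint, elliptic cusp differential operator of
order one. With $c$ and $\Gamma$ as in Section~\ref{s.forms}, put
$P_n=it+\Gamma\otimes\eth+c.$ Then $\eta(P_n)=\eta(it+\eth)$ for every $n.$
\end{proposition}

\begin{proof}
We have $\lambda(P_n)=iT(P_n^{-1})$ and
$P_n^{-1}=\mathsf R(t^2+\eth^2)(-it+\Gamma\otimes\eth+c).$ The partial trace of this
over $\bbC^{2^k}$ is $-it\tr\mathsf R+\eth\tr(\Gamma\mathsf R).$ The first term is
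odd in $t,$ so $T$ vanishes on it. After applying $\pa_t^p$ to the second, with $p$
large, the integral over $w$ converges in the space of cusp operators of order
$-\dim Z-1,$ and so commutes with $\bTr.$ By \eqref{osc} and the spectral theorem,
the normalized integral is $\pa_t^p\big(\eth(t^2+\eth^2)^{-1}\big).$ This is
independent of $n.$
\end{proof}

So for an invertible compatible Dirac operator of product type near the boundary,
$\eta(P_n)$ is the Atiyah-Patodi-Singer eta invariant, by
\cite[Proposition 10.2]{MR3}.

The connection \eqref{conn} also reduces to the expected one. Let $n=1$ and let
$\eth$ be a family of Dirac operators on closed even-dimensional fibres, with
grading $\Gamma$ and with the unitary connection of \cite{BF} on sections. For
$L=it+\xi\Gamma+\eth$ we have $P_h=it+\eth_h,$ where $\eth_h$ is the Dirac operator
of the mapping torus for the non-bounding spin structure on the circle
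\cite[Section 3]{Mo}. Then $\tau_{P_h}=\exp i\pi(\eta(\eth_h)+\dim\ker\eth_h).$ This
holds by \cite{Me,MR2} for invertible operators, and in general because both sides
vary continuously when a real constant is added to $\eth_h.$ By the theorem of
Bismut and Freed, in the form \cite[Theorem 22]{Fr},
$(-1)^{\ind L}\tau_{P_h}$ converges to the holonomy of the inverse determinant
bundle of $\eth^+.$ Comparison with Theorem~\ref{holonomy} shows that $c_{-1}=0$
and that this holonomy equals $\hol(L)$ on every loop. Reversing the sign of $\xi,$
as in \cite[Section 10]{MR3}, gives the dual bundle.

Two matters are not settled here. We have not evaluated the symbolic form $\gamma$
for Dirac operators, so the $\widehat A$-form in the variation formula of \cite{DF}
is not rederived. We have also not treated the product-suspended operators of
\cite[Section 11]{MR3}. Those need not be residual away from the diagonal, and the
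proof of Theorem~\ref{gluing} uses that property.

\end{document}
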